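\documentclass[11pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumitem,booktabs,tikz}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{question}[theorem]{Question}
\newcommand{\TS}{\textsc{Track-Sat}}
\newcommand{\Dr}{\mathfrak D}
\newcommand{\Z}{\mathbb Z}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\pe}{\mathrel{+}=}
\newcommand{\me}{\mathrel{-}=}

\title{Almost Tight Bounds for Metric Planarity Testing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Metric planarity testing asks whether an $n$-point metric is realized by shortest paths in an edge-weighted planar graph, possibly with Steiner vertices. Dhar, Kar, Kisfaludi-Bak, Le, Lewandowski and W\k{e}grzycki recently proved that the problem is NP-hard, that it has no $2^{o(n)}$-time algorithm under the Exponential Time Hypothesis (ETH), and that it can be solved in time $2^{n^2\alpha(n)^{O(1)}}$. They left the gap between these bounds open.

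We determine the exponent up to a logarithmic factor. Under ETH there is no $2^{o(n^2/\log n)}$-time algorithm, even for polynomially bounded integer distances.

We also improve the upper bound to $2^{O(n^2)}$. For this we prove that simple drawings of $K_n$ have only $2^{O(n^2)}$ rotation systems. This count is optimal, and it removes the inverse Ackermann factor from Kyn\v{c}l's bound of 2013.
\end{abstract}

\section{Introduction}

Since the work of Linial, London and Rabinovich~\cite{LLR}, many graph algorithms have been designed by studying shortest-path metrics, and the metrics of planar graphs are among the best studied. A finite metric $(X,d_X)$ is \emph{planar} if some planar graph $G$ with nonnegative edge lengths and $X\subseteq V(G)$ satisfies $d_G=d_X$ on $X$. We call $G$ a \emph{realization}. In 2002, Linial and Rabinovich asked how hard it is to recognize planar metrics~\cite{Open}.

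Several subclasses can be recognized in polynomial time. Tree metrics~\cite{Bun} are characterized by four-point inequalities, as are metrics realized in a disk with the points on the boundary in a given order~\cite{HLST,CO}. Outerplanar metrics have no such characterization but can still be recognized efficiently~\cite{CPT}.

Dhar, Kar, Kisfaludi-Bak, Le, Lewandowski and W\k{e}grzycki~\cite{DKK} showed that the general problem is NP-hard. Their reduction from \textsc{3-Partition} excludes time $2^{o(n)}$ under ETH, where $n=|X|$. Their algorithm guesses the cyclic order of the shortest paths around every point and takes time $2^{n^2\alpha(n)^{O(1)}}$, where $\alpha$ is the inverse Ackermann function. They noted that only one cyclic order matters in their hard instances, and speculated that instances with $\Omega(n)$ relevant orders might give a $2^{\Omega(n^2)}$ lower bound.

\begin{question}[after~\cite{DKK}]\label{q}
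Is the optimal exponent for metric planarity testing linear in $n$, quadratic in $n$, or in between?
\end{question}

\subsection{Our Results}

Up to a logarithmic factor, the answer is quadratic.

\begin{theorem}\label{thm:lower}
There is a constant $c$ such that, unless ETH fails, no algorithm tests planarity of $n$-point metrics with distances in $\{1,\dots,n^c\}$ in time $2^{o(n^2/\log n)}$.
\end{theorem}

The reduction encodes a formula with $N$ variables in a metric with $O(\sqrt{N\log N})$ points. Variables must therefore be stored in pairs of points. We place the points on a constant number of layers arranged in a ring. A variable is a \emph{wire}, a locally shortest route through the layers. The shortest path between two points two steps apart on a wire must bypass the point between them, and consecutive bypasses must use opposite sides. So each wire has two states, and many wires can share a point without affecting each other. A clause is a further route that interacts with three wires crossing it.

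A wire is described locally by its height and its slope, that is, by a point of a two-dimensional grid. Interactions between grid neighbors alone would give only a planar formula. We choose the distances so that one trip around the ring acts on parts of this grid as a perfect shuffle. Then $O(\log N)$ trips realize any permutation of the wires, and all trips use the same points.

For the upper bound, let $T_n$ be the number of rotation systems of simple drawings of the labeled graph $K_n$; see Section~\ref{sec:alg} for definitions. It is known that $T_n\ge2^{\Omega(n^2)}$~\cite{PT}, and Kyn\v{c}l~\cite{Kyn} proved $T_n\le 2^{n^2\alpha(n)^{O(1)}}$.

\begin{theorem}\label{thm:count}
$T_n=2^{O(n^2)}$.
\end{theorem}

The rotation system determines which edges cross~\cite{PT,Kyn}, so this also shows that $K_n$ has $2^{\Theta(n^2)}$ simple drawings up to weak isomorphism. Using the bound in the algorithm of~\cite{DKK} gives the following.

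\begin{theorem}\label{thm:alg}
Given an $n$-point metric with distances in $\{1,\dots,\Delta\}$, one can find a planar realization, or report that none exists, in time $2^{O(n^2)}(\log\Delta)^{O(1)}$.
\end{theorem}

We do not close the remaining factor of $\log n$ in the exponent. In our reduction it is the number of trips needed to route an arbitrary permutation.

\paragraph{On notation.} We write $[P]\in\{0,1\}$ for the truth value of $P$. A function $f$ on a product of two linear orders is \emph{Monge} if $f(u,v)+f(u',v')\le f(u,v')+f(u',v)$ whenever $u<u'$ and $v<v'$. It is \emph{strictly Monge} if these inequalities are strict. It suffices to check consecutive $u,u'$ and consecutive $v,v'$.

\section{An Almost Quadratic ETH Lower Bound}\label{sec:lower}

We reduce from an intermediate problem, \TS. An instance has \emph{layers} $t\in\Z_m$. Layer $t$ consists of the \emph{nodes} $(t,x)$ with integer \emph{heights} $|x|\le K$. A \emph{step} in \emph{slab} $t$ goes from a node $(t,x)$ to a node $(t+1,y)$. It has \emph{slope} $y-x$ and a positive integer \emph{cost} $c_t(x,y)$, where each $c_t$ is strictly Monge.

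A \emph{route} is a sequence of consecutive steps, and may go around the ring many times. We write it as a list of heights indexed by integer times. A \emph{triple} is a route with two steps. A route is \emph{cheapest} if it has minimum cost among routes with the same ends and the same number of steps.

Some routes are designated as \emph{tracks}, and each track is a \emph{wire} or a \emph{clause}. A track comes with one extra step at each end. The resulting \emph{padded track} has all heights in $[-K+5,K-5]$. A clause $q$ has at most $m/3$ steps and has three \emph{sites}, at times $t_1<t_2<t_3$. At site $i$, some wire crosses the clause by passing through the nodes $(t_i+u,\,q_{t_i+u}+\epsilon_iu)$ for $|u|\le20$. Here and below,
\[
(\epsilon_1,\epsilon_2,\epsilon_3)=(-1,+1,-1),\qquad (s_1,s_2,s_3)=(-1,-1,+1),\qquad(\tau_1,\tau_2,\tau_3)=(1,0,1).
\]
On every track, the sites are at least $20$ steps from each other and from the ends. The instance satisfies two promises.
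\begin{enumerate}[label=(T\arabic*)]
\item\label{T1} Let $w$ be a subroute of a padded track and let $w+\xi$ be another route over the same times. Suppose that $w$ lies on a clause, or that $w$ has at most three steps and $|\xi|\le5$ at both ends. Then $w+\xi$ is cheapest if and only if the increments $\xi_{t+1}-\xi_t$ differ pairwise by at most $1$.
\item\label{T2} Take two steps from different padded tracks, or from different times on one padded track. Suppose they lie in the same slab and their heights differ by at most $5$ at both ends. Then either they lie on the wire and the clause of one site, at most $6$ steps from it, or their slopes differ by $2$ and the slab is at least $20$ layers from every site.
\end{enumerate}
An \emph{assignment} gives the nodes along each wire alternating signs $\sigma_t=\pm1$, so each wire has two choices. Site $i$ of a clause is \emph{bad} if its wire has sign $s_i$ there, and \emph{good} otherwise. The instance is \emph{satisfiable} if some assignment gives every clause a good site. Appendix~\ref{app} proves the following.

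\begin{theorem}\label{thm:track}
Let $\Phi$ be a 3-CNF formula on $N$ variables, with three distinct variables in each clause and $O(1)$ occurrences of each variable. In polynomial time one can construct an equisatisfiable instance of \TS{} with $m=O(1)$, $K=\Theta(\sqrt{N\log N})$ and costs $N^{O(1)}$.
\end{theorem}

We build a metric from a \TS{} instance in four steps. To treat all sites alike, we measure time from the site and heights from the clause. At sites $1$ and $2$ we negate all heights and signs, including the port numbers defined below. At site $1$ we also reverse time. In this \emph{normal position} the clause has height $0$, the wire has height $-t$, and the site is bad exactly when $\sigma_0=+1$. See Figure~\ref{fig:site}.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[x=1.4cm,y=.7cm]
\draw[line width=5pt,black!20] (-1,1)--(0,0)--(1,0);
\draw[thick] (-2.4,0)--(2.4,0) node[right]{clause};
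\draw[thick] (-2.3,2.3)--(2.3,-2.3) node[right]{wire};
\draw[thick,dashed] (-1,1)--(0,1)--(1,0);
\foreach \t in {-2,...,2}{\foreach \x in {-2,...,2}{\fill (\t,\x) circle (1.5pt);}
\node at (\t,-2.9){\small $t=\t$};}
\node[draw,inner sep=3.5pt] at (-1,1){};
\node[draw,inner sep=3.5pt] at (1,0){};
\end{tikzpicture}
\caption{A site in normal position. The turn is shaded and the detour is dashed. The two boxed nodes carry the large wedges.}\label{fig:site}
\end{figure}

\paragraph{Step 1: Marks.} In normal position, the \emph{turn} of a site is the triple $(1,0,0)$ at times $-1,0,1$. Its \emph{detour} is the triple $(1,1,0)$ at the same times. We \emph{mark} every step of a track or of a detour.

\paragraph{Step 2: Ports and states.} Replace each node by five \emph{ports} $j=-2,\dots,2$, where port $0$ is the node itself. Nodes of height $\pm K$ keep only port $0$. The ports of a layer are ordered by height and then by $j$. We will give a length to each step between ports.

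These lengths depend on a \emph{state}, which consists of an assignment and a \emph{mode} in $\{1,2,3\}$ for each clause. The mode gives signed weights to four intervals of times on the clause:
\begin{center}
\begin{tabular}{ccccc}
\toprule
mode&$E=[t_1-1,t_2]$&$P=[t_1,t_2+1]$&$W=[t_1,t_3]$&$L=[t_1-1,t_3]$\\
\midrule
1&$+1$&$-1$&$-1$&$-1$\\
2&$-1$&$+1$&$+1$&$-2$\\
3&$+1$&$-1$&$+2$&$0$\\
\bottomrule
\end{tabular}
\end{center}
Let $j_t$ be the port used at time $t$ of a track. Each step of the track receives the following \emph{track terms}, defined through weighted \emph{indicators} $y_t$.
\begin{itemize}
\item On a wire, let $y_t=[\sigma_tj_t\ge1]$ at interior nodes and $y_t=0$ at the ends, with weight $\nu=1$. The step from $t$ to $t+1$ receives $-\frac12|y_t-y_{t+1}|$.
\item On a clause, consider each interval $I$ with entry $s\nu$, where $s=\pm1$ and $\nu>0$ is the weight. For $t\in I$ let $y_t=[sj_t\ge1]$, except that $y_t=[sj_t\ge2]$ when $I=L$. For $t\notin I$ let $y_t=0$. The step from $t$ to $t+1$ receives $+\frac\nu2|y_t-y_{t+1}|$ if $t,t+1\in I$, and $-\frac\nu2|y_t-y_{t+1}|$ otherwise.
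\end{itemize}

\paragraph{Step 3: Wedges.} The track terms alone would violate the Monge property, and wedges repair it. A \emph{wedge} at a node $b$ has thresholds $\alpha,\beta\in\Z+\frac12$ and a \emph{profile} $\phi$, a function on the ports with $\phi(0)=0$. It adds $-\frac12\phi(j)\sgn(x-\alpha)$ to every step from height $x$ into port $j$ of $b$. It adds $-\frac12\phi(j)\sgn(z-\beta)$ to every step from that port to height $z$.

The net effect on a triple $(x,b,z)$ is $-\phi(j)$ if $x>\alpha$ and $z>\beta$, and $+\phi(j)$ if $x<\alpha$ and $z<\beta$. In these two cases the wedge \emph{affects} the triple. Otherwise its net effect is zero.

For each triple $(x,b,z)$ of a track, place two \emph{small wedges} at $b$, with thresholds $(x+\frac12,z-\frac12)$ and $(x-\frac12,z+\frac12)$. Both have the nondecreasing profile
\begin{equation}\label{eq:profile}
\phi(j)=\tfrac12\sgn(j)\sum\nu\,y(j),
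\end{equation}
where the sum is over the indicators of that track at $b$. Small wedges with the same node and thresholds are merged by adding their profiles. By~\ref{T2}, this happens only at sites.

The \emph{upper} and \emph{lower bends} of a small wedge are the triples $(\alpha+\frac12,b,\beta+\frac12)$ and $(\alpha-\frac12,b,\beta-\frac12)$. In normal position, the turn is the upper bend of the merged wedge. The turn at site $i$ has \emph{target} $-(1+\tau_i)$, and every other bend has target $-6$. The \emph{value} of a bend at port $j$ is the sum of its track terms and the effect of its wedge, with port $0$ at both ends. We \emph{tune} each small wedge by adding $\theta^+[j>0]-\theta^-[j<0]$ to its profile. The constant $\theta^+$ is chosen so that the least value of the upper bend over $j>0$ equals its target. The constant $\theta^-$ does the same for the lower bend over $j<0$.

Each site also gets two \emph{large wedges}, with profile $\Lambda[j>0]$ in normal position. One is at node $(-1,1)$ with thresholds $(\frac12,\frac12)$. The other is at node $(1,0)$ with thresholds $(\frac12,-\frac32)$.

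The \emph{length} of a step between ports is
\begin{equation}\label{eq:length}
\hat c=\Lambda^3\cdot\text{cost}+\Lambda^2\cdot[\text{marked}]+\text{large wedges}+\underbrace{\text{small wedges}+\text{track terms}}_{\text{fine length}} .
\end{equation}
No step is used twice by the tracks, so a node carries $O(K)$ wedges. On a route with fewer than $m$ steps, the fine length is therefore $O(mK)$ and the large wedges contribute $O(mK\Lambda)$. Let $\Lambda$ be a sufficiently large constant multiple of $mK$. Then such routes are compared lexicographically by the four parts of~\eqref{eq:length}, and the last three parts total at most $\Lambda^3/10$ in absolute value. Also $0\le\hat c\le M$ in every state, where $M=2\Lambda^3\max c_t$.

For nodes $u,v$, with $v$ lying $r$ layers ahead of $u$ and $1\le r<m$, let $D(u,v)$ be the least length of an $r$-step route through ports from $u$ to $v$. Compute $D$ in an arbitrary state. Lemma~\ref{lem:D} shows that the choice does not matter.

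\paragraph{Step 4: The graph $H$.} Let $U=100mKM$ and $A=100U$. The vertices of $H$ are the nodes and two \emph{wall points} $a_t^+,a_t^-$ for each layer. Its edges are:
\begin{itemize}
\item \emph{vertical edges} of length $5M$ between consecutive nodes of a layer;
\item \emph{attachments} of length $U$ between $a_t^\pm$ and $(t,\pm K)$;
\item \emph{wall edges} of length $A$ between $a^\pm_t$ and $a^\pm_{t+1}$;
\item an edge $uv$ of length $rA+D(u,v)$ for all $u,v,r$ as above.
\end{itemize}
The first three kinds form the \emph{frame}. The path of attachments and vertical edges from $a_t^-$ to $a_t^+$ is a \emph{layer path}.

\paragraph{The metric.} The output is $(X,d)=(V(H),d_H)$.

\begin{observation}\label{obs:H}
Let $\rho$ be the cyclic distance between the layers of $u,v\in X$. If $u,v$ are nodes, then $\rho A\le d(u,v)\le\rho A+U$. If they lie on the same wall, then $d(u,v)=\rho A$. The distance is at least $\rho A+U$ between a node and a wall point, and at least $\rho A+2U$ between opposite walls. Every layer path is a shortest path, of length at most $3U$. If node $v$ is $r$ layers ahead of node $u$ and $1\le r\le m/3$, then $d(u,v)=rA+D(u,v)$.
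\end{observation}
\begin{proof}
Moving one layer costs at least $A$, and entering or leaving a wall costs $U$. This gives all claims but the last. For the last, a path of length at most $rA+U$ uses only vertical edges and forward edges spanning $r$ layers in total. Moving an endpoint within its layer changes $D$ by at most $M$, so vertical edges do not help. Finally, $D$ is subadditive under concatenation.
\end{proof}

For a route $\pi$, let $C(\pi)$ be the sum of the first two parts of~\eqref{eq:length} over its steps. For an interval $J$ of times on a clause, let
\[
g(J)=\max\{3[L\subseteq J],\ 2[W\subseteq J],\ [E\subseteq J],\ [P\subseteq J]\}.
\]

\begin{lemma}\label{lem:D}
The function $D$ does not depend on the state. Moreover, $D(u,v)=C(\pi)-g(\pi)$ for the following routes $\pi$ from $u$ to $v$:
\begin{enumerate}[label=(\alph*)]
\item a subroute of a wire with $r\le3$ steps, where $g(\pi)=\lfloor r/2\rfloor$;
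\item a subroute of a clause whose interior times form the interval $J$, where $g(\pi)=g(J)$;
\item the turn at site $i$, where $g(\pi)=1+\tau_i$.
\end{enumerate}
\end{lemma}

We prove this in Section~\ref{sec:D}. Sections~\ref{sec:comp} and~\ref{sec:sound} use it to establish the following.

\begin{lemma}\label{lem:main}
The metric $(X,d)$ is planar if and only if the \TS{} instance is satisfiable.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
By the sparsification lemma~\cite{IPZ} and the standard linear-size normalizations, ETH excludes time $2^{o(N)}$ for the formulas in Theorem~\ref{thm:track}. The metric is computed in polynomial time and has $n=m(2K+3)=\Theta(\sqrt{N\log N})$ points. After multiplication by $4$, its distances are integers bounded by $n^{O(1)}$. Since $n^2/\log n=O(N)$, the theorem follows from Lemma~\ref{lem:main}.
\end{proof}

\subsection{Completeness}\label{sec:comp}

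Take a satisfying assignment. Give each clause a mode $i$ such that its site $i$ is good.

\begin{lemma}\label{lem:monge}
In this state, $\hat c$ is Monge on the ports of every slab.
\end{lemma}
\begin{proof}
We first show that all tuning constants are nonnegative. By~\ref{T2}, a track that contains a step of a bend is one of the tracks defining its wedge. The indicators involved have total weight at most $5+1$. So every bend has value at least $-6$ before tuning, which settles all bends except the turns.

Consider a turn in normal position and a port $j>0$. The wire contributes $-[\text{the site is bad}]$ to its untuned value, half through the track term and half through the wedge. An interval of positive sign that ends at time $0$ contributes $-\nu y(j)$ in the same way. For any other interval, the track term and the wedge cancel. Let the \emph{load} of the site be the total weight of the positive intervals that end at time $0$. Then
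\begin{equation}\label{eq:theta}
\theta^+=1+\tau_i-[\text{the site is bad}]-\text{load}.
\end{equation}
In the original coordinates, site $1$ counts the negative entries of $P,W$, site $2$ a negative entry of $E$, and site $3$ the positive entries of $W,L$. The three loads are $(2,0,0)$ in mode $1$, $(0,1,1)$ in mode $2$, and $(1,0,2)$ in mode $3$. Thus the load of site $i$ is $\tau_i+1$ in mode $i$ and at most $\tau_i$ otherwise. By our choice of modes, $\theta^+\ge0$.

Now take two consecutive ports on each side of a slab. If both pairs straddle two nodes, the strict Monge inequality for $\Lambda^3c_t$ dominates all other terms.

If neither pair does, only the track terms of one step matter. The function $|y-y'|$ is Monge when $y$ and $y'$ are monotone in the same direction, and $-|y-y'|$ is Monge when they are monotone in opposite directions. This covers every track term.

In the remaining case, by symmetry, the left ports belong to nodes $x$ and $x+1$, and the right ports belong to one node $b$. We need the row of $x$ minus the row of $x+1$ to be nondecreasing in the port $j$ of $b$. The wedges at $b$ with $\alpha=x+\frac12$ contribute their profiles to this difference, and these profiles are nondecreasing. All other wedges contribute constants. The track terms of the step $(x,b)$ or $(x+1,b)$ change by at most $\frac12\sum\nu|y(j+1)-y(j)|$ from $j$ to $j+1$. This is exactly the increase of the profile~\eqref{eq:profile} that the same track contributes to a wedge with $\alpha=x+\frac12$.
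\end{proof}

\begin{theorem}[\cite{HLST,CO}]\label{thm:disk}
Let $\delta$ be a metric on a cyclically ordered finite set. Suppose that $\delta(a,c)+\delta(b,e)\ge\max\{\delta(a,b)+\delta(c,e),\ \delta(a,e)+\delta(b,c)\}$ whenever $a,b,c,e$ occur in this cyclic order. Then $\delta$ has a realization in a disk with the points on the boundary in the given order.
\end{theorem}

Give port $j$ of height $x$ the coordinate $(5x+j)M$. For each slab, define a metric on the ports of its two layers. Within a layer it is the difference of coordinates, and across the slab it is $A+\hat c$. Order the ports up one layer and down the other.

The hypothesis of Theorem~\ref{thm:disk} is clear for four ports on one side. For three ports on one side it follows from $0\le\hat c\le M$, as does the triangle inequality. For two ports on each side it follows from Lemma~\ref{lem:monge} and the size of $A$. Glue the $m$ disks into a ring along their ports, and add the attachments and walls. The resulting graph $G$ is planar.

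Every edge of $H$ has a path in $G$ of the same length, so $d_G\le d$ on $X$. For the converse, it suffices to consider a path between two nodes inside the ring. Split it into moves between ports within single disks. If no move crosses a slab, its length is at least the vertical distance. If it crosses slabs in both directions, or at least $m$ times, its length is at least $(\rho+1)A$, which exceeds the distance in $H$. Otherwise it makes $r<m$ crossings in one direction. The triangle inequality absorbs the other moves into these crossings, so its length is at least $rA+D$. Hence $G$ realizes $(X,d)$.

\subsection{Soundness}\label{sec:sound}

Let $G$ be a plane realization of $(X,d)$. After contracting edges of length zero, all lengths are positive. As in~\cite{DKK}, we first use the frame to fix the topology.

\begin{lemma}\label{lem:normal}
There are finite linear orders $Q_t$, each containing the nodes of layer $t$ in order of height, and Monge functions $\ell_t$ on $Q_t\times Q_{t+1}$, with the following property. If node $v$ is $r$ layers ahead of node $u$ and $1\le r\le m/3$, then $D(u,v)$ is the least total $\ell$-length of an $r$-step sequence from $u$ to $v$ through the sets $Q_t$.
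\end{lemma}
\begin{proof}
We use two elementary facts; see~\cite{CPT,DKK}. Suppose that
\[
d(a,b)+d(x,y)<\max\{d(a,x)+d(b,y),\ d(a,y)+d(b,x)\}.
\]
Then the pairs $ab$ and $xy$ \emph{repel}: every shortest $a$--$b$ path is disjoint from every shortest $x$--$y$ path. Also, if $d(a,c)=d(a,b)+d(b,c)$, then shortest $a$--$b$ and $b$--$c$ paths meet only at $b$.

Choose a shortest path in $G$ for each frame edge. By Observation~\ref{obs:H}, each layer path becomes a shortest path $Q_t$ of $G$. Different paths $Q_t$ are disjoint because $A>6U$.

Consider a wall edge $e$ between layers $t$ and $t+1$. Among four points on a circle, the crossing pairing has the largest total distance. Hence, for any two layers $x,y$, one of the two ways of pairing them with $t,t+1$ has total cyclic distance at least $\rho(x,y)+1$. By Observation~\ref{obs:H}, it follows that $e$ repels every pair of nodes and every edge of the opposite wall. It also repels the following edges:
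\begin{itemize}
\item a nonadjacent edge of its own wall, since $4A>2A$;
\item an attachment outside layers $t,t+1$, since $2A>A+U$;
\item an attachment of the opposite wall in these layers, since $A+3U>A+U$.
\end{itemize}
For the frame edges adjacent to $e$, the second fact applies.

So the chosen paths form a subdivision of the prism over an $m$-cycle. The prism is 3-connected, and by Whitney's theorem its faces are the $m$ slabs and two faces bounded by the walls. Let $\ell_t(p,p')+A$ be the distance from $p\in Q_t$ to $p'\in Q_{t+1}$ in the part of $G$ drawn in the closed slab. Paths in a disk with interleaved ends intersect, so $\ell_t$ is Monge. By Observation~\ref{obs:H}, every sequence from $u$ to $v$ has $\ell$-length at least $D(u,v)$.

Conversely, a shortest $u$--$v$ path avoids both walls. Since the $Q_t$ are disjoint shortest paths, we may choose it to meet each of them in a subpath or not at all. It then moves monotonically around the ring. Crossing a slab costs at least $A-6U$, so going backward would cost at least $2r(A-6U)>rA+U$. Thus it goes forward, and it yields a sequence of $\ell$-length at most $D(u,v)$.
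\end{proof}

We now work only with such sequences. If two of them satisfy $\pi_s\le\pi'_s$ and $\pi_{s'}\ge\pi'_{s'}$ for some $s<s'$, then the same holds for two consecutive times in $[s,s']$. \emph{Exchanging} their tails in that slab does not increase their total length, by the Monge property.

Consider a sequence with the same ends as a route $\pi$ from Lemma~\ref{lem:D}. Its \emph{gain} is $C(\pi)$ minus its length. The gain is at most $g(\pi)$, with equality for shortest sequences. In each comparison of gains below, the underlying routes before and after the exchanges use the same multiset of steps. So the total gain does not decrease.

\paragraph{Extracting an assignment.} For an interior node $w_t$ of a wire, choose a shortest sequence $B_t=(w_{t-1},p_t,w_{t+1})$. Its gain is $1$, so $p_t\ne w_t$. Let $\sigma_t=+1$ if $p_t>w_t$, and $\sigma_t=-1$ otherwise. If $\sigma_t=\sigma_{t+1}$, we could exchange $B_t$ and $B_{t+1}$ to get a three-step sequence and a one-step sequence of total gain at least $2$. Lemma~\ref{lem:D}(a) allows only $1$. So the signs alternate and form an assignment.

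\begin{lemma}\label{lem:near}
A shortest sequence $\pi$ between two nodes of a clause $q$ lies strictly between the routes $q-1$ and $q+1$.
\end{lemma}
\begin{proof}
Restrict $q$ to the times of $\pi$, and let $c(q)$ be its cost. Suppose that $\pi_t\ge q_t+1$ for some $t$. By the Monge property, the pointwise minimum and maximum of $\pi$ and $q+1$ have total length at most $\ell(\pi)+\ell(q+1)$.

The route $q+1$ is cheapest by~\ref{T1}, so its length exceeds that of the maximum by at most $2\Lambda^3/10$. Hence the minimum has length at most $\Lambda^3(c(q)+3/10)$. But it passes through the node $q_t+1$, and $q$ is the unique cheapest route between its ends. So its length is at least $\Lambda^3(c(q)+1-2/10)$, a contradiction. The other side is symmetric.
\end{proof}

\begin{lemma}\label{lem:site}
Put a bad site $i$ in normal position, and let $s\le-2$. If some shortest sequence $\pi$ from $(s,0)$ to $(1,0)$ has $\pi_0>0$, then $g([s+1,0])\le g([s+1,-1])+\tau_i$.
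\end{lemma}
\begin{proof}
Since the site is bad, $\sigma_{-1}=-1$. So $B_{-1}=(2,p_{-1},0)$ has $p_{-1}<1$. By Lemma~\ref{lem:near}, $\pi$ is below $B_{-1}$ at time $-2$, and by assumption it is above $B_{-1}$ at time $0$. Exchange them. We get a sequence from $(s,0)$ to $(0,0)$ and a sequence $\pi'$ from $(-2,2)$ to $(1,0)$.

We have $\pi'_{-1}\in\{p_{-1},\pi_{-1}\}$, so $\pi'_{-1}<1$. Thus $\pi'$ is below $B_0=(1,p_0,-1)$ at time $-1$ and above it at time $1$. Exchanging them gives a sequence with the ends of a three-step piece of the wire, and a sequence with the ends of the turn. Comparing the three initial sequences with the three final ones,
\[
g([s+1,0])+1+1\le g([s+1,-1])+1+(1+\tau_i).\qedhere
\]
\end{proof}

\paragraph{Every clause has a good site.} Fix a clause. Let $\pi_E$ and $\pi_W$ be shortest sequences between its nodes with interior times $E$ and $W$. Their gains are $1$ and $2$.

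Each of them stays strictly on one side of the clause at all its interior times. Otherwise, we could exchange it with a step of the clause between two interior times. The interiors of the two new sequences would be a proper prefix and a proper suffix of the interval. Their total gain would be at most $0$ for $E$ and at most $1$ for $W$, a contradiction.

Suppose that all three sites are bad. If $\pi_E$ is below the clause, Lemma~\ref{lem:site} at site $2$ gives $1\le0+\tau_2=0$. If $\pi_W$ is below the clause, the lemma at site $1$ gives $2\le0+\tau_1=1$. So both are above.

Then $\pi_E$ is above $\pi_W$ at time $t_1-1$ and below it at time $t_2+1$. Exchanging them gives sequences with interiors $L$ and $[t_1,t_2]$. The second has gain at most $0$, so the first has gain $3$ and is shortest. It agrees with $\pi_W$ at time $t_3$. Lemma~\ref{lem:site} at site $3$ now gives $3\le1+\tau_3=2$, a contradiction. This proves Lemma~\ref{lem:main}.

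\subsection{Proof of Lemma~\ref{lem:D}}\label{sec:D}

A route of minimum length is cheapest, and so are all its subroutes. We first determine how wedges act on cheapest triples.

Let $(x,b,z)$ be a triple of a padded track. Then
\begin{equation}\label{eq:far}
(x+i,b,z+k)\text{ and }(x-i,b,z-k)\text{ are not cheapest if }i,k\ge0\text{ and }i+k\ge2.
\end{equation}
Indeed, for $i+k=2$, promise~\ref{T1} shows that replacing $b$ by $b+1$, respectively $b-1$, lowers the cost. The Monge property extends this to larger $i,k$.

It follows that a small wedge affects a cheapest triple only if the triple is one of its bends. A track triple is not a bend, since no step is used twice. A triple cannot be an upper bend of one wedge and a lower bend of another, since the two defining track triples would contradict~\eqref{eq:far}. So at most one small wedge affects it.

By~\ref{T1}, the cheapest triples affected by the large wedges of a site are, in normal position,
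\[
(1,1,1),\ (2,1,1),\ (1,1,2)\ \text{ centered at time }-1,\qquad
(1,0,-1),\ (1,0,0),\ (2,0,-1)\ \text{ centered at time }1.
\]
Call these triples \emph{favored}. Each saves $\Lambda$ by using a positive port. By~\ref{T2}, a triple is favored for at most one site, and a favored triple either contains no track step or is an upper bend.

Among routes with given ends and number of steps, call a route \emph{optimal} if it minimizes the cost, then minimizes the number of marks, and then maximizes the number of favored triples. This notion does not involve the state, and $D$ is attained on an optimal route.

\begin{claim}\label{cl:straight}
If an optimal route contains a track step that is neither its first nor its last step, then the steps before and after it also follow the padded track.
\end{claim}
\begin{proof}
Suppose not, and consider these three steps. By~\eqref{eq:far} and~\ref{T1}, their increments relative to the track are $(\epsilon,0,0)$, $(0,0,\epsilon)$ or $(\epsilon,0,\epsilon)$, with $\epsilon=\pm1$. Every reordering of the increments has the same cost. In the first two cases our \emph{alternative} is the reversed order. In the third case there are two alternatives, $(0,\epsilon,\epsilon)$ and $(\epsilon,\epsilon,0)$.

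An alternative uses no step of this stretch of the track, and its heights and slopes are within $1$ of those of the track. If the middle step is more than $8$ steps from all sites on the track, then by~\ref{T2} the alternatives have no marks. This contradicts optimality.

Otherwise, put the nearby site in normal position, and suppose first that the track is the clause. The only marked steps an alternative can use are $(1,0)$ and $(1,1)$ in slab $-1$, and $(1,0)$ and $(0,-1)$ in slab $0$. In the first two cases our three steps have at least two marks. The alternative has two marks only if it is $(1,1,1,0)$ at times $-2,\dots,1$. In the third case our steps have at least one mark. Both alternatives have a mark only if our steps are $(1,0,0,-1)$ at times $-1,\dots,2$.

The map $(t,x)\mapsto(-t,x+t)$ swaps the wire with the clause and preserves the detour, so it gives the corresponding statements for the wire. Four possibilities remain:
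\[
(1,0,0,0),\ (1,1,0,0)\ \text{ at times }-2,\dots,1;\qquad
(1,0,0,-1),\ (1,0,-1,-1)\ \text{ at times }-1,\dots,2.
\]
Each has two marks. However the route continues, it has no favored triple centered at any of these four times. Replace the first two by $(1,1,1,0)$ and the last two by $(1,1,0,-1)$. This keeps the cost and the number of marks, and it creates a favored triple. Again this contradicts optimality.
\end{proof}

Now fix an optimal route and minimize over its ports. Consider an interior node $b$. If the triple at $b$ shares no step with a track triple centered at $b$, then the fine length does not depend on the port at $b$. Otherwise, by~\eqref{eq:far}, the triple is a track triple or a bend.

\emph{Bends.} By Claim~\ref{cl:straight}, every track step in a bend leads to an end of the route. So the port at $b$ can be optimized by itself. On the side where the bend was tuned, its least value is its target. This is the required side if the bend is favored. At port $0$ its value is $0$. On the other side, the profile~\eqref{eq:profile} offsets the track terms, so the value is at least the other tuning constant of the wedge. By~\eqref{eq:theta}, tuning constants are at least $-1$ in every state, while targets are at most $-1$. So the bend contributes exactly its target.

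\emph{Track triples.} These form maximal stretches along tracks, and no wedge affects them. By Claim~\ref{cl:straight}, each end of a stretch is an end of the route or of the track. So all indicators vanish there.

On a stretch of a wire with $r$ steps, the track terms sum to minus the number of maximal runs of ones in $(y_t)$. The minimum is $-\lfloor r/2\rfloor$.

On a stretch of a clause with interior $J$, the terms of an interval $I$ sum to $-\nu$ if $y\equiv1$ on $I$. Otherwise the sum is nonnegative, and it is zero if the ones form a possibly empty prefix or suffix of $I$. All four intervals contain $t_1$, so the intervals with $y\equiv1$ have a common sign. The saving is therefore at most the largest total weight of intervals of one sign contained in $J$. The intervals contained in $J$ form one of the sets
\[
\varnothing,\quad\{E\},\quad\{P\},\quad\{E,P\},\quad\{P,W\},\quad\{E,P,W,L\}.
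\]
By the table, the bound is $0,1,1,1,2,3$ respectively in every mode, which is $g(J)$.

The bound is attained as follows, with port $0$ at all unspecified times. To save $1$ with $E$ or $P$, or $2$ with $W$, use port $\pm1$ on that interval according to its sign. To save $3$, use port $-2$ on $L$ in modes $1$ and $2$, and port $+1$ on $L$ in mode $3$.

Thus the least length of each optimal route is independent of the state, and so is $D$. The routes in (a) and (b) are the unique cheapest routes between their ends, by~\ref{T1}, and we have just computed their lengths. In (c), the optimal routes are the turn and its detour. Their least fine lengths are $-(1+\tau_i)$ and $0$.\qed

\section{A Faster Exact Algorithm}\label{sec:alg}

In a \emph{simple drawing} of $K_n$ on the sphere, edges are simple curves that pass through no other vertex. Two edges share at most one point, which is a common end or a proper crossing, and no three edges cross at one point. The \emph{rotation} at a vertex is the clockwise order of its edges, and the \emph{rotation system} lists all rotations. The algorithmic part of Theorem~\ref{thm:alg} is already known.

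\begin{lemma}[{\cite[Section~3]{DKK}}]\label{lem:DKK}
The rotation systems of simple drawings of $K_n$ can be listed in time $2^{O(n\log n)}\max_{k\le n}T_k$. Given one of them and a metric, a test running in time $(n\log\Delta)^{O(1)}$ either rejects or returns a planar realization. For a planar metric, the test succeeds for some rotation system.
\end{lemma}

It remains to prove Theorem~\ref{thm:count}. Like Kyn\v{c}l~\cite{Kyn}, we bound the number of possible rotations at a new vertex. We encode such a rotation by a noncrossing family of curves, drawn from a fixed collection in which every large subcollection has many crossings. This strategy goes back to the bound of Ajtai, Chv\'atal, Newborn and Szemer\'edi on crossing-free subgraphs~\cite{ACNS}.

A \emph{triangle flip} moves an edge over the crossing of two other edges, both of which it crosses, inside a disk containing no vertex.

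\begin{theorem}[Gioan~\cite{Gio}; see also~\cite{AMRS}]\label{thm:gioan}
Two simple drawings of $K_n$ with the same rotation system differ by an orientation-preserving homeomorphism of the sphere and a sequence of triangle flips.
\end{theorem}

\begin{theorem}[Matou\v{s}ek~\cite{Mat}]\label{thm:sep}
An intersection graph of plane curves with $\mu\ge2$ edges has a set of $O(\sqrt\mu\log\mu)$ vertices whose removal leaves no component with more than two thirds of the vertices.
\end{theorem}

Fix a simple drawing $\Dr$ with vertex set $V$, where $|V|=n\ge3$, and a root $r\in V$. Let $S_x$ be the union of the edges at $x$. An \emph{arc} is a simple curve from $r$ to some $x\in V\setminus\{r\}$ whose interior avoids $V$. We consider arcs up to homotopies that fix the ends and keep the interior away from $V$. A homotopy class is a \emph{candidate} if it contains an arc consisting of a curve that meets $S_r$ only at $r$, followed by a curve that meets $S_x$ only at $x$.

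Give the sphere minus $V$ a complete hyperbolic metric of finite area, and represent each candidate by its geodesic. We use the following standard facts~\cite[Chapters~1 and~2]{FM}. These geodesics are simple, and two of them cross finitely often. A family of nonhomotopic arcs with disjoint interiors is isotopic to the family of its geodesics.

Let $\Gamma$ be the graph on the candidates in which two are adjacent if they share a point other than $r$. In particular, candidates ending at the same vertex are adjacent.

\begin{lemma}\label{lem:encode}
Consider the simple drawings on $V\cup\{v\}$ that induce the rotation system of $\Dr$ on $V$. The number of rotations they have at $v$ is at most $n$ times the number of independent sets of $\Gamma$.
\end{lemma}
\begin{proof}
Take such a drawing. By Theorem~\ref{thm:gioan}, we may assume that its restriction to $V$ differs from $\Dr$ by triangle flips. Fix $x\ne r$. The three edges of a flip cross pairwise, so at most two of them lie in $S_r\cup S_x$. On those edges the flip acts as an isotopy of its disk. Hence an isotopy of the sphere fixing $V$ takes the two stars to those of $\Dr$, and the class of the arc $rvx$ is a candidate.

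Replacing the edge $rv$ by parallel strands makes the $n-1$ arcs $rvx$ disjoint except at $r$. Their classes thus form an independent set. The cyclic order of their geodesics at $r$ is the rotation at $v$ with $r$ deleted. There are fewer than $n$ ways to reinsert $r$.
\end{proof}

A \emph{bundle} is a union of candidates ending at the same vertex. It is a connected plane graph. A face of a bundle is \emph{occupied} if it contains a point of $V$.

\begin{lemma}\label{lem:bundle}
A bundle of $k$ candidates has $\Omega(k^{1/4})$ occupied faces. If bundles with $f_1,f_2,\dots$ occupied faces meet pairwise only at $r$, then $\sum_i(f_i-1)\le2n$.
\end{lemma}
\begin{proof}
Let the bundle end at $x$ and have $f\ge1$ occupied faces. Let $V'$ consist of $r$, $x$ and one vertex from each of these faces.

Restrict $S_r$ and $S_x$ to edges within $V'$. Their union has $O(f^2)$ faces, and the complement of either star is an open disk containing no point of $V'$. So, up to homotopies that need only avoid $V'$, a candidate is determined by three choices. These are the face in which its two defining curves meet, the corner of $S_r$ at $r$ through which it leaves, and the corner of $S_x$ at $x$ through which it arrives. This gives $O(f^4)$ classes.

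Distinct candidates of the bundle lie in distinct such classes. To see this, note that each occupied face is an open disk, so its vertices can be enclosed in a smaller closed disk. Projecting radially from the chosen vertex pushes any homotopy that avoids $V'$ out of the interiors of these disks. The result avoids $V$. Thus $k=O(f^4)$. In particular, $\Gamma$ is finite.

For the second claim, choose a point $o$ on none of the bundles. Consider the sets $V\cap F$, where $F$ ranges over their occupied faces that avoid $o$. There are at least $\sum_i(f_i-1)$ of them. It suffices to show that any two are disjoint or strictly nested, since such a family has at most $2n$ members.

Faces of one bundle are disjoint. So let $F,F'$ be faces of different bundles $B,B'$, which end at $x,x'$. Let $F_0$ be the face of $B$ containing $B'\setminus\{r\}$, and define $F_0'$ symmetrically. Any face of $B$ other than $F_0$, together with $B\setminus\{r\}$, is a connected set avoiding $B'$. It therefore lies in $F_0'$.

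Hence, if $F\ne F_0$, then either $F\cap F'=\varnothing$ or $F\cup\{x\}\subseteq F'$. The case $F'\ne F_0'$ is symmetric. Finally, $F=F_0$ and $F'=F_0'$ is impossible, because $o\notin F_0$ implies $o\in F_0'$.
\end{proof}

\begin{lemma}\label{lem:degree}
There is a constant $\kappa_0$ such that every induced subgraph of $\Gamma$ with $\kappa n$ vertices, where $\kappa\ge\kappa_0$, has a vertex of degree at least $\kappa^{9/8}$.
\end{lemma}
\begin{proof}
Suppose that all degrees are smaller. Apply Theorem~\ref{thm:sep} repeatedly to components with more than $s=\kappa^{6/5}$ vertices. Splitting a component with $N$ vertices removes an $O(\sqrt{\kappa^{9/8}/N}\log N)$ fraction of it. Component sizes decrease geometrically, so the total fraction removed is $O(\sqrt{\kappa^{9/8}/s}\log s)$. This is at most $1/2$ for large $\kappa$.

Group the remaining candidates into bundles by their endpoints. Each bundle lies in one component. Bundles with fewer than $\kappa/4$ candidates contain at most $\kappa n/4$ candidates in total. So at least $\kappa n/(4s)$ components contain a bundle with at least $\kappa/4$ candidates.

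Choose one such bundle from each of these components. They meet pairwise only at $r$, so Lemma~\ref{lem:bundle} gives $\frac{\kappa n}{4s}\cdot\Omega(\kappa^{1/4})\le2n$. This fails for large $\kappa$, since $5/4>6/5$.
\end{proof}

\begin{lemma}\label{lem:indep}
The graph $\Gamma$ has $2^{O(n)}$ independent sets.
\end{lemma}
\begin{proof}
We use the encoding of Kleitman and Winston~\cite{KW}. Fix a constant $j_0$ with $2^{j_0}\ge\kappa_0$, and let $I$ be an independent set. While more than $2^{j_0}n$ vertices remain, take a remaining vertex of maximum degree, breaking ties by a fixed order. Record whether it lies in $I$ and delete it. If it lies in $I$, delete its neighbors too. At the end, record which remaining vertices lie in $I$. The record determines $I$.

Consider the phase in which the number of remaining vertices lies in $(2^jn,2^{j+1}n]$. It records at most $2^{j+1}n$ answers. By Lemma~\ref{lem:degree}, at most $2^{1-j/8}n$ of them are positive. Since $\sum_{i\le t}\binom Ni\le(eN/t)^t$ for real $0<t\le N$, the phase has at most $(e2^{9j/8})^{2^{1-j/8}n}$ possible records. The product over all $j\ge j_0$ is $2^{O(n)}$, and the final record has $O(n)$ bits.
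\end{proof}

The last ingredient is a random-order argument, in the style of Radhakrishnan's proof of Br\'egman's theorem~\cite{Rad}.

\begin{lemma}\label{lem:rest}
The rotation system on $V$ and the rotation at $v$ have $2^{O(n)}$ common extensions to the rotation system of a simple drawing on $V\cup\{v\}$.
\end{lemma}
\begin{proof}
We must choose the position of $v$ in the rotation at each $x\in V$. In a simple drawing of $K_4$, any three rotations determine the fourth~\cite{PT,Kyn}. So the positions of $v$ at $r$ and at $y$ determine whether $v$ precedes $y$ in the rotation at $x$, read starting from $r$.

Guess the position at $r$ uniformly. Process the other vertices in random order. At each $x$, guess uniformly among the $\lambda_x$ positions allowed by the comparisons with earlier vertices.

Fix an extension and suppose that the earlier guesses agree with it. If $x$ is processed $i$th, then the $i-1$ earlier vertices are a uniformly random subset of the others. The expected number of consecutive unprocessed vertices on either side of the true position is at most $n/i-1$. Hence $\mathbb E\lambda_x\le2n/i$.

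By Jensen's inequality, $\mathbb E\sum_x\ln\lambda_x\le\sum_{i<n}\ln(2n/i)=O(n)$. By Jensen's inequality again, the extension is produced with probability at least $\frac1n\mathbb E\prod_x\lambda_x^{-1}\ge2^{-O(n)}$. These probabilities sum to at most $1$.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:count} and~\ref{thm:alg}]
Lemmas~\ref{lem:encode}, \ref{lem:indep} and~\ref{lem:rest} give $T_{n+1}\le2^{O(n)}T_n$, so $T_n=2^{O(n^2)}$. By Lemma~\ref{lem:DKK}, we can list and test all rotation systems in time $2^{O(n^2)}(\log\Delta)^{O(1)}$.
\end{proof}

\appendix
\section{ETH Hardness of \TS}\label{app}

We prove Theorem~\ref{thm:track}. We first describe a motion of \emph{tokens} $(p,v)\in\Z^2$, where $p$ is a position and $v$ a velocity. We then turn positions into heights and velocities into slopes.

\paragraph{Operations.} Call $f\colon\Z\to\Z$ \emph{admissible} if its increments $f(p+1)-f(p)$ are bounded below by a constant independent of $N$. Large upward jumps are allowed. We use three operations, each applied to all tokens:
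\begin{itemize}
\item a \emph{drift} $p\pe v$;
\item a \emph{kick} $v\pe f(p)$, with $f$ admissible;
\item a \emph{nudge} $v\pe\delta$, where each token chooses its own $\delta\in\{-1,0,1\}$.
\end{itemize}
The sequence $v\me p$, $p\pe v$, $v\me p$ is the quarter turn $(p,v)\mapsto(v,-p)$. Conjugating by it gives the operations $p\me f(v)$ and nudges of $p$.

Let $S=10^4$, and call the point $(Sx,Sy)$ the \emph{cell} $(x,y)$. On tokens lying at cells, we can perform the \emph{shears} $y\pe f(x)$ and $x\me f(y)$ for admissible $f$, by using the function $Sf(\lfloor\cdot/S\rfloor)$.

Let $k=2^\ell\ge8$ satisfy $k^2\ge8N$ and $k=O(\sqrt N)$. \emph{Box} $(a,b)$ consists of the cells $4k(a,b)+[0,k)^2$. A \emph{round} is a fixed sequence of $O(1)$ operations, in four parts.

\paragraph{Part 1: Meeting.} Suppose that a clause of $\Phi$ is scheduled in a box. It owns eight consecutive cells in a row, with a \emph{center} $(p_0,v_0)$ at the fourth. For $i=1,2,3$, the token of its $i$th variable is at $(p_0-\epsilon_iiS,v_0)$. No other token lies in these cells.

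Two nudges move token $i$ to $(p_0-\epsilon_i(iS+b_i),\,v_0+\epsilon_i)$, where $b_i\in\{0,1\}$ is chosen later. Then perform $4S$ drifts, letting the center drift too. After $u$ drifts, token $i$ is at offset $\epsilon_i(u-iS-b_i)$ from the center. Two more nudges return it to the nearest cell. Finally, the shear $x\me4Sy$ undoes the drift of every row. The three tokens end at distinct cells among their eight. Tokens in no scheduled clause return to where they began.

\paragraph{Part 2: Shuffle.} In coordinates relative to a box, apply
\[
y\pe x,\quad x\pe y,\quad y\me\lceil x/2\rceil,\quad x\me2y,\quad y\pe\tfrac k2[x\ge k],\quad x\me k[y\ge\tfrac k2].
\]
All coordinates stay in $[0,3k)$. On this range the six functions have increments at least $-1$ and values $O(k)$. So they extend to admissible functions of period $4k$, and the shears act on all boxes at once.

The first four shears map $(x,y)$ to $(2x+(y\bmod2),\lfloor y/2\rfloor)$. All six therefore rotate the word of binary digits $x_{\ell-1}\cdots x_0y_0\cdots y_{\ell-1}$ one place to the left. This is the perfect shuffle~\cite{Sto}, written as a baker's map.

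\paragraph{Part 3: Exchange.} For any chosen set of pairs of cells that differ only in the bit $x_0$, swap their contents using nudges. Raise the left token by $S/2$, move both tokens horizontally by $S$, and lower the raised token.

\paragraph{Part 4: Advance.} Move whole boxes by $a\pe(-1)^b$ and then by $b\pe[a\in\{0,B\}]$, where $B$ is chosen below. Interpolating across the gaps between boxes makes both shears admissible. Starting from box $(0,0)$, this map runs back and forth along successive rows. Its first $B^2$ iterates are distinct and lie in $[0,B]^2$.

\medskip
Insert four quarter turns before every nudge, so that at most one nudge occurs between consecutive drifts. End the round with a positive number of full turns, enough that it has at least $9S$ drifts.

Outside the drifts of Part~1, tokens are at $\ell_\infty$-distance at least $S/2$ from each other before every quarter turn. Hence they are at distance at least $S/4$ at the start of every drift inside a quarter turn. The same bound holds at the first drift of Part~1.

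\paragraph{Routing the formula.} Call $2\ell$ consecutive rounds with no scheduled clause a \emph{pass}. Number the $2\ell$ bits of a cell in the order in which they visit position $x_0$. A pass can apply, for $i=1,\dots,2\ell$ in turn, any permutation of the cells that changes only bit $i$.

By the Bene\v{s} network~\cite{Ben,Wak}, every permutation of the cells is a product of such permutations in the order $i=1,\dots,2\ell,\dots,1$. The factors can be found in polynomial time. Three passes reverse the order of the bits, by swapping each pair of bits with three additions modulo $2$. So a pass, a reversal, a pass and another reversal realize any permutation in $O(\log N)$ rounds.

Greedily split the clauses of $\Phi$ into $O(1)$ classes of variable-disjoint clauses. Start with one token per variable in box $(0,0)$. For each class in turn, route the tokens to the cells required by Part~1 and schedule the clauses of that class. This takes $R=O(\log N)$ rounds. Let $B=\lceil\sqrt R\rceil$.

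Different rounds take place in different boxes. We may therefore run all $R$ rounds \emph{simultaneously} as a single round, with one token for each variable and each round. Each such token ends where the token of the same variable for the next round begins. All coordinates are $O(kB)=O(\sqrt{N\log N})$.

\paragraph{Layers and tracks.} Read the round cyclically, and combine the operations before each drift into one update $v\pe f(p)+\delta$. Let $C_0\ge1$ be a constant such that all these functions $f$ have increments at least $-C_0$. Fix an odd constant $h>200C_0$.

Represent each drift by $h$ slabs, so that $m=O(1)$. A token that begins the drift at $(p,v)$ gives the heights $hp,\,hp+v,\,\dots,\,hp+hv$. The heights of a variable over all rounds form its padded wire. The heights of the center of a clause, from drift $S/2$ to drift $7S/2$ of its meeting, form the clause track. It has $3Sh\le m/3$ steps, and we pad it by extending it straight. Choose $K=\Theta(\sqrt{N\log N})$ large enough to contain all padded tracks with a margin of $5$.

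Wire $i$ crosses its clause with relative slope $\epsilon_i$, at time $h(iS+b_i)$ of the meeting. This is site $i$. Call a variable true if its wire has signs $\sigma_t=(-1)^t$, with $t$ counted from the start of the wire. Since $h$ is odd, $b_i$ controls the parity of the time of the site. Choose $b_i$ so that the site is good exactly when the $i$th literal is true. The instance is then satisfiable if and only if $\Phi$ is.

\begin{claim}
Promise~\ref{T2} holds.
\end{claim}
\begin{proof}
Consider two tokens that begin a drift at distance at least $S/4$. Either their velocities differ by at least $S/8$, or their heights differ by at least $hS/8$ throughout the drift. In both cases, their steps in each slab differ by at least $S/16=625$ at one end. This covers all drifts outside Part~1 and the first drift of Part~1.

During Part~1, tokens and centers from different rows of cells have slopes differing by at least $S-2$. Within a row, those that do not belong to a common clause have heights differing by at least $h(S-2)$. Within a clause, each wire is near the center only at its site. Wires $1$ and $3$ are parallel and far apart. Wire $2$ crosses each of them with relative slope $2$, about $hS/2$ layers from all sites.
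\end{proof}

\paragraph{Costs.} We use a discrete action of Frenkel--Kontorova type~\cite{AL} for which the wires are stationary. In all slabs but the first of a drift, let $c_t(x,y)=(y-x)^2$. In the first slab, let
\[
c_t(x,y)=(y-x)^2+2\int_0^xf\big(\operatorname{round}(u/h)\big)\,du+2\sum_{e}\delta_e\,\psi(x-x_e,\,y-y_e).
\]
The sum is over tokens $e$, where $(x_e,y_e)$ is the step of $e$ in this slab and $\delta_e$ is its nudge. The bump function is
\[
\psi(a,b)=a\,\chi(a)\chi(b),\qquad \chi(a)=\min\{1,\max\{0,2-|a|/100\}\}.
\]
Whenever a nudge precedes the drift, the steps of the tokens are at least $625$ apart, so the bumps have well separated supports. The function $a\chi(a)$ is $2$-Lipschitz and $\chi$ is $\frac1{100}$-Lipschitz. Hence the bumps change the mixed difference $-2$ of $(y-x)^2$ by at most $4/100$, and $c_t$ is strictly Monge.

\begin{claim}
Promise~\ref{T1} holds.
\end{claim}
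\begin{proof}
Among integer sequences $\xi$ with given ends, $\sum(\xi_{t+1}-\xi_t)^2$ is minimized exactly by those whose increments differ pairwise by at most $1$. A clause has constant slope and lies in slabs of cost $(y-x)^2$, so the claim holds for clauses.

Let $w$ be a piece of a padded wire with at most three steps. Let $|\xi|\le5$ at its ends, and put $\mu=\max|\xi_t|$. Expanding the cost gives
\[
c(w+\xi)=c(w)+(\text{linear terms in }\xi)+\sum(\xi_{t+1}-\xi_t)^2+\mathrm{err}.
\]
At an interior time, the coefficient of $\xi_t$ is $2v_{\rm in}-2v_{\rm out}+2(f(p)+\delta)$, where the last term is present only at the start of a drift. By the update rule, this coefficient is zero. So the linear terms depend only on the ends.

The error comes from at most one slab, and it vanishes if $\mu\le100$. If $\mu>100$, the integral contributes at least $-2C_0\mu^2/h$ by admissibility. The bumps contribute at least $-200-2\mu$, since $|\psi|\le100$. Thus $\mathrm{err}\ge-\mu^2/20$.

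Every interior time is adjacent to an end. So for $\mu>100$, the last two terms of the expansion total at least $(\mu-5)^2-\mu^2/20>100$. For balanced increments they total at most $100$. Cheapest routes therefore have $\mu\le100$ and no error term, and the claim follows.
\end{proof}

Finally, multiply all costs by $10^4$ and add a common constant to make them positive integers. They are polynomially bounded, and the construction takes polynomial time. This proves Theorem~\ref{thm:track}.\qed

\end{document}
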